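\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof on equal consecutive values]{A Short Proof of Mangerel's Theorem on Equal Consecutive Values of Multiplicative Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_1,f_2:\mb{N}\to\mb{C}$ be multiplicative, with $\sum_{p:|f_1(p)|\neq 1}1/p=\infty$. Mangerel proved that the solutions of $f_1(an+b)=Cf_2(cn+d)\neq 0$, where $ad\neq bc$, have logarithmic density $0$. We give a proof of about one page. It keeps the two analytic inputs of the original, Tao's theorem on binary correlations and a classical bound for $\zeta$, but needs neither sumsets nor the approximate Cauchy equation. The same argument works under the weaker hypothesis that $\sum_{p:f_1(p)^m\neq 1}1/p=\infty$ for every $m\geq 1$, and we show that this hypothesis is optimal.
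\end{abstract}

\maketitle

\section{Introduction}

The factorisation of an integer should say very little about the factorisation of its neighbour. One therefore expects a multiplicative function to repeat a non-zero value at consecutive integers only rarely, unless it has very few values to choose from. Erd\H{o}s, Pomerance and S\'ark\"ozy \cite{EPS2,EPS3} confirmed this for the divisor function, the sum-of-divisors function and Euler's function. Mangerel \cite{Man} found a result that needs no information on the shape or growth of the function.

Throughout, $a,c\in\mb{N}$ and $b,d\in\mb{Z}$ satisfy $ad-bc\neq 0$, and arithmetic functions are taken to vanish at integers $\leq 0$. Given multiplicative functions $f_1,f_2:\mb{N}\to\mb{C}$ and $C\in\mb{C}\setminus\{0\}$, we put
\[
\mc{S}:=\{n\in\mb{N}: f_1(an+b)=Cf_2(cn+d)\neq 0\}.
\]

\begin{thm}[{Mangerel \cite[Thm.~1.1]{Man}}]\label{thm:main}
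If $\sum_{p:|f_1(p)|\neq 1}1/p=\infty$ then $\mc{S}$ has logarithmic density $0$, that is,
\[
\lim_{x\to\infty}\frac{1}{\log x}\sum_{\substack{n\leq x\\ n\in\mc{S}}}\frac1n=0.
\]
\end{thm}

This theorem\footnote{The statement in \cite{Man} also assumes $(a,b)=(c,d)=1$, which we do not need. It is printed with $a,b\in\mb{N}$ and $c,d\in\mb{Z}$, while its proof takes $a,c\in\mb{N}$, as we do. Allowing $c\leq 0$ adds nothing: if $c<0$ then $\mc{S}$ is finite, and if $c=0$ then the right-hand side of the equation is constant, which is covered by taking $f_2\equiv 1$.} has since been used in work on S\'ark\"ozy's conjectures about local extrema \cite{ManExt}. That paper also proves a quantitative concentration bound for the gaps of an additive function, by an elaboration of the method of \cite{Man}, but it relies on \cite{Man} for Theorem \ref{thm:main} itself.

The purpose of this note is to give a much shorter proof, which yields the following stronger statement at no extra cost.

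\begin{thm}\label{thm:uniform}
Let $\delta\in(0,1)$. There are positive integers $m$, $M$ and $x_0$, depending only on $\delta,a,b,c,d$, with the following property. If $x\geq x_0$ and
\begin{equation}\label{eq:dense}
\frac{1}{\log x}\sum_{\substack{1<n\leq x\\ n\in\mc{S}}}\frac1n\geq\delta,
\end{equation}
then
\[
\sum_{\substack{p\leq x\\ f_1(p)^m\neq 1}}\frac1p\leq M.
\]
\end{thm}

In particular, $\mc{S}$ has logarithmic density $0$ as soon as
\begin{equation}\label{eq:optimal}
\sum_{p:\,f_1(p)^m\neq 1}\frac1p=\infty\quad\text{for every } m\geq 1.
\end{equation}
Unlike the hypothesis of Theorem \ref{thm:main}, this can hold for functions of modulus $1$. The following converse shows that, as a condition on $f_1$ alone, it cannot be weakened.

\begin{prop}\label{prop:converse}
Suppose that $(a,b)=1$ and that the series in \eqref{eq:optimal} converges for some $m$. Then, with $f_2\equiv 1$ and $C$ a suitable $m$th root of unity, $\mc{S}$ has positive upper logarithmic density.
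\end{prop}

\begin{rem}
The logarithmic weights matter only in the appeal to Tao's theorem (Theorem \ref{thm:Tao} below). A version of that theorem for ordinary averages, equally uniform in the functions, would give natural density $0$ by the same proof. A two-point Elliott theorem for ordinary averages is announced in the preprint \cite{OAI}. We do not use it, and we make no claim about natural density.
\end{rem}

\subsection{Proof Ideas}

The starting point is that of \cite{Man}: compose $f_1$ and $f_2$ with a character such as $z\mapsto|z|^{i\alpha}$, and apply Tao's theorem to the resulting bounded functions. In \cite{Man}, Fourier inversion in $\alpha$ shows that $|f_1|^{i\alpha}$ is pretentious for $\alpha$ in some set of positive measure. Most of the work comes afterwards. Following Hal\'asz \cite{Hal} and Ruzsa \cite{Ruz}, this set is enlarged to an interval by a sumset theorem, and the associated frequency $t_\alpha$ is shown to be nearly linear in $\alpha$ by the approximate Cauchy equation. The slope is then removed by running the argument for $f_1^A$ and letting $A\to\infty$. The zeros of $f_1$ are treated separately.

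We avoid all of these steps by fixing the character $\xi$ first and using only its first few powers.
\begin{enumerate}
\item Expanding a square shows that one of these powers gives a large correlation. Hence, for \emph{every} $\xi$, the function $\xi(f_1)^m$ is close to some $n^{it_\xi}$, with $m$ independent of $\xi$.
\item Since no $\xi$ is excluded, we may compare $\xi$ with $\xi^2$, which gives $t_{\xi^2}\approx 2t_\xi$. A bounded set of reals that is nearly closed under doubling lies near $0$. So $\xi(f_1)^m$ is close to $1$.
\item Averaging over $\xi$ detects the primes with $f_1(p)^m\neq 1$.
\end{enumerate}

Each device has a precedent. Klurman and Mangerel \cite[Lem.~2.2 and Prop.~2.5]{KM} combine the Erd\H{o}s--Tur\'an inequality with Tao's theorem to show that a bounded power of a single unimodular function is pretentious. The doubling trick is familiar from Hyers' work on almost additive maps \cite{Hy}. An average over $\alpha$ like that in (3) is used in \cite{Man}. The point of this note is that carrying out (1) for all characters at once reduces everything else to (2).

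\section{Background Results}

\subsection{Distances on the primes}
Let $\mb{U}$ be the closed unit disc. For $x\geq 3$ and a complex-valued function $u(p)$ of a prime variable, write
\[
\|u(p)\|:=\Big(\sum_{p\leq x}\frac{|u(p)|^2}{p}\Big)^{1/2}.
\]
This is a weighted $\ell^2$ norm, and it will replace the usual pretentious distance. For $z,w\in\mb{U}$ and $r\in\mb{N}$ we have
\begin{equation}\label{eq:elem}
|z-w|^2\leq 2(1-\Re z\overline{w}),\qquad |z^r-w^r|\leq r|z-w|.
\end{equation}
We shall use the classical estimate
\begin{equation}\label{eq:zeta}
|\zeta(\sigma+it)|\ll |t|^{-1}+\log^{2/3}(2+|t|)\qquad(1\leq\sigma\leq 2,\ t\neq 0).
\end{equation}
For $|t|\leq 2$ this reflects the simple pole at $1$, and for $|t|\geq 2$ it is the Vinogradov--Korobov bound \cite[\S6.19]{Tit}. It has the following standard consequence.

\begin{lem}\label{lem:small}
Let $K\geq 1$ and let $x$ be sufficiently large in terms of $K$. If $|t|\leq x^2$ and $\|p^{it}-1\|\leq K$, then $|t|\ll_K 1/\log x$.
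\end{lem}

\begin{proof}
Assume $t\neq 0$ and put $\sigma=1+1/\log x$. By the Euler product and Mertens' estimates,
\[
\log|\zeta(\sigma+it)|=\sum_{p\leq x}\frac{\cos(t\log p)}{p}+O(1)=\log\log x-\tfrac12\|p^{it}-1\|^2+O(1).
\]
So \eqref{eq:zeta} gives $\log x\ll_K|t|^{-1}+(\log x)^{2/3}$, and the last term is negligible for large $x$.
\end{proof}

\subsection{Tao's theorem}
The one deep input, here as in \cite{Man}, is the case $\omega=x$ of \cite[Thm.~1.3]{Tao}. We state it in contrapositive form.

\begin{thm}[Tao]\label{thm:Tao}
For each $\eta>0$ there is a positive integer $A=A(\eta,a,b,c,d)$ such that the following holds. If $x\geq A$ and $g_1,g_2:\mb{N}\to\mb{U}$ are multiplicative functions with
\[
\Big|\sum_{1<n\leq x}\frac{g_1(an+b)g_2(cn+d)}{n}\Big|>\eta\log x,
\]
then there are a Dirichlet character $\chi$ of modulus $q\leq A$ and a real number $t$ with $|t|\leq Ax$ such that
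\[
\sum_{p\leq x}\frac{1-\Re\big(g_1(p)\overline{\chi(p)}p^{-it}\big)}{p}<A.
\]
\end{thm}

\section{Projections by characters and the proof of Theorem \ref{thm:main}}

We first note that Theorem \ref{thm:uniform} contains Mangerel's theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:uniform}]
If $\mc{S}$ does not have logarithmic density $0$, then \eqref{eq:dense} holds for some fixed $\delta$ and arbitrarily large $x$. As $m$ and $M$ do not depend on $x$,
\[
\sum_{p:\,|f_1(p)|\neq 1}\frac1p\leq\sum_{p:\,f_1(p)^m\neq 1}\frac1p\leq M,
\]
contrary to hypothesis.
\end{proof}

We turn to Theorem \ref{thm:uniform}. Let $A$ be given by Theorem \ref{thm:Tao} with $\eta=\delta/2$, and set
\[
k:=\lceil 2/\delta\rceil,\qquad m:=k!\,A!,\qquad K:=(m+1)\sqrt{2A}.
\]
In this section implied constants depend only on $\delta,a,b,c,d$. We fix an $x$ that is sufficiently large in terms of these parameters and satisfies \eqref{eq:dense}.

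Let $\Xi$ be the set of maps $\xi:\mb{C}\to\mb{U}$ of the form
\[
\xi(0)=0,\qquad \xi(z)=|z|^{i\alpha}(z/|z|)^{\ell}\quad(z\neq 0),
\]
with $\alpha\in\mb{R}$ and $\ell\in\mb{Z}$. Each of these satisfies $\xi(zw)=\xi(z)\xi(w)$ and $\xi(1)=1$, and $\xi^2\in\Xi$ whenever $\xi\in\Xi$.

\subsection{Every projection has a pretentious power}

\begin{lem}\label{lem:every}
For every $\xi\in\Xi$ there is a real number $t_\xi$ with $|t_\xi|\leq mAx$ and
\begin{equation}\label{eq:every}
\|\xi(f_1(p))^m-p^{it_\xi}\|\leq K.
\end{equation}
\end{lem}

\begin{proof}
Put $z_n:=\xi(f_1(an+b))\,\overline{\xi(Cf_2(cn+d))}$. Then $|z_n|\in\{0,1\}$ for all $n$, and $z_n=1$ for $n\in\mc{S}$. Therefore
\[
k^2\,1_{\mc{S}}(n)\leq|z_n+z_n^2+\dots+z_n^k|^2\leq k+2\sum_{1\leq j<k}(k-j)\Re z_n^j.
\]
Sum this over $1<n\leq x$ with the weights $1/(n\log x)$, whose total is at most $1$. By \eqref{eq:dense},
\[
\delta k^2\leq k+k(k-1)\max_{1\leq j<k}\frac{1}{\log x}\Big|\sum_{1<n\leq x}\frac{z_n^j}{n}\Big|.
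\]
Since $k\leq\delta k^2/2$, the maximum exceeds $\delta/2$. Let $j$ attain it.

Apart from the unimodular constant $\overline{\xi(C)}^{\,j}$, the number $z_n^j$ equals $g_1(an+b)g_2(cn+d)$, where $g_1:=\xi(f_1)^j$ and $g_2:=\overline{\xi(f_2)}^{\,j}$ are multiplicative with values in $\mb{U}$. Theorem \ref{thm:Tao} and \eqref{eq:elem} thus provide $\chi$ of modulus $q\leq A$ and $|t|\leq Ax$ with
\[
\|\xi(f_1(p))^j-\chi(p)p^{it}\|\leq\sqrt{2A}.
\]
The integer $r:=m/j$ is a multiple of $A!$, hence of $\varphi(q)$, so $\chi(p)^r=1$ for $p\nmid q$. Taking $r$th powers and using \eqref{eq:elem} again, we get
\[
\|\xi(f_1(p))^m-p^{irt}\|\leq r\sqrt{2A}+\Big(\sum_{p\mid q}\frac1p\Big)^{1/2}\leq K.
\]
So we may take $t_\xi:=rt$.
\end{proof}

\subsection{Removing the twist by doubling}

\begin{lem}\label{lem:double}
Uniformly in $\xi\in\Xi$, we have $\|\xi(f_1(p))^m-1\|\ll 1$.
\end{lem}

\begin{proof}
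Fix a choice of $t_\xi$ for each $\xi$, and let $T:=\sup_{\xi\in\Xi}|t_\xi|$. This is finite, being at most $mAx$. Applying \eqref{eq:every} to $\xi^2$ and to $\xi$, and using \eqref{eq:elem}, we find
\[
\|p^{i(t_{\xi^2}-2t_\xi)}-1\|\leq\|p^{it_{\xi^2}}-\xi(f_1(p))^{2m}\|+\|\xi(f_1(p))^{2m}-p^{2it_\xi}\|\leq 3K.
\]
As $|t_{\xi^2}-2t_\xi|\leq 3mAx\leq x^2$, Lemma \ref{lem:small} gives $2t_\xi=t_{\xi^2}+O(1/\log x)$. Taking the supremum over $\xi$ yields
\[
2T\leq T+O(1/\log x),
\]
that is, $T\ll 1/\log x$. Consequently
\[
\|p^{it_\xi}-1\|^2\leq T^2\sum_{p\leq x}\frac{\log^2p}{p}\ll 1,
\]
and the lemma follows from \eqref{eq:every} and the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Since $|w-1|^2\geq 1-2\Re w$, Lemma \ref{lem:double} shows that, uniformly in $\xi\in\Xi$,
\begin{equation}\label{eq:last}
\sum_{\substack{p\leq x\\ f_1(p)^m\neq 1}}\frac{1-2\Re\xi(f_1(p)^m)}{p}\leq O(1).
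\end{equation}
Average this over $\alpha\in[0,R]$ and $\ell\in\{1,\dots,R\}$, and let the integer $R$ tend to infinity with $x$ fixed. For each $z\neq 1$ the average of $\xi(z)$ tends to $0$. Indeed, this is trivial if $z=0$, it follows from the sum over $\ell$ if $|z|=1$, and it follows from the integral over $\alpha$ otherwise. So the average of the left-hand side of \eqref{eq:last} tends to $\sum_{p\leq x,\ f_1(p)^m\neq 1}1/p$, which is therefore $O(1)$.
\end{proof}

\section{The Converse}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Put $q_p:=p$ if $f_1(p)^m\neq 1$, and $q_p:=p^2$ otherwise. Then $\sum_p1/q_p<\infty$, so $\rho:=\prod_p(1-1/q_p)$ is positive, and we may choose $y$ with $a\sum_{p>y}1/q_p\leq\rho/2$.

As $(a,b)=1$, the congruence $an+b\equiv 0\pmod{q_p}$ has at most one solution modulo $q_p$. By the Chinese remainder theorem, the integers $n$ with $q_p\nmid an+b$ for all $p\leq y$ have natural density at least $\rho$. The number of $n\leq x$ for which $an+b$ is a positive multiple of some $q_p$ with $p>y$ is at most $(ax+|b|)\sum_{p>y}1/q_p$. Hence the integers $n$ for which $an+b$ is positive and divisible by no $q_p$ have lower natural density, and so lower logarithmic density, at least $\rho/2$.

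For each such $n$, the number $an+b$ is a product of distinct primes with $f_1(p)^m=1$, so $f_1(an+b)$ is an $m$th root of unity. One of these $m$ values is therefore taken on a set of upper logarithmic density at least $\rho/(2m)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EPS2}
P.~Erd\H{o}s, C.~Pomerance and A.~S\'ark\"ozy.
\newblock On locally repeated values of certain arithmetic functions, II.
\newblock \emph{Acta Math. Hungar.}, 49:251--259, 1987.

\bibitem{EPS3}
P.~Erd\H{o}s, C.~Pomerance and A.~S\'ark\"ozy.
\newblock On locally repeated values of certain arithmetic functions, III.
\newblock \emph{Proc. Amer. Math. Soc.}, 101(1):1--7, 1987.

\bibitem{Hal}
G.~Hal\'asz.
\newblock On the distribution of additive arithmetic functions.
\newblock \emph{Acta Arith.}, 27:143--152, 1975.

\bibitem{Hy}
D.~H. Hyers.
\newblock On the stability of the linear functional equation.
\newblock \emph{Proc. Nat. Acad. Sci. U.S.A.}, 27:222--224, 1941.

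\bibitem{KM}
O.~Klurman and A.~P. Mangerel.
\newblock Rigidity theorems for multiplicative functions.
\newblock \emph{Math. Ann.}, 372:651--697, 2018. Numbering as in arXiv:1707.07817.

\bibitem{Man}
A.~P. Mangerel.
\newblock On equal consecutive values of multiplicative functions.
\newblock \emph{Discrete Anal.}, 2024:12, 20 pp. arXiv:2306.09929.

\bibitem{ManExt}
A.~P. Mangerel.
\newblock On S\'ark\"ozy's local extrema conjectures.
\newblock arXiv:2610.08424, 2026.

\bibitem{OAI}
OpenAI.
\newblock Ordinary two-point correlations of multiplicative functions.
\newblock Preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Ruz}
I.~Z. Ruzsa.
\newblock On the concentration of additive functions.
\newblock \emph{Acta Math. Acad. Sci. Hungar.}, 36:215--232, 1980.

\bibitem{Tao}
T.~Tao.
\newblock The logarithmically averaged Chowla and Elliott conjectures for two-point correlations.
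\newblock \emph{Forum Math. Pi}, 4:e8, 2016.

\bibitem{Tit}
E.~C. Titchmarsh.
\newblock \emph{The Theory of the Riemann Zeta-Function}.
\newblock Second edition, revised by D.~R. Heath-Brown. Oxford University Press, 1986.

\end{thebibliography}

\end{document}
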